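\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FA}{\widehat{A^*}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The group of a charged bifix code]
{The group of a charged bifix code: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $Z$ be a rational maximal bifix code and let $F$ be a recurrent
  set such that $Z\cap F$ is rational. Almeida, Costa, Kyriakoglou and
  Perrin proved that $Z$ is $F$-charged if and only if $Z\cap F$ is
  weakly $F$-charged and has, relative to $F$, the degree and the group
  of $Z$. We give a short proof of this theorem, by comparing the
  images of a single finite word in two minimal automata.
\end{abstract}

\maketitle

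\section{Introduction}

Two basic invariants of a rational maximal bifix code $Z$ are its
degree $d(Z)$ and its group $G(Z)$~\cite{BPR}. Berstel, De Felice,
Perrin, Reutenauer and Rindone~\cite{BDPRR} developed a theory of bifix
codes inside a recurrent set $F$, in which the code $X=Z\cap F$ has an
$F$-degree $d_F(X)$ and an $F$-group $G_F(X)$. Both invariants may
change on passing from $Z$ to $X$, and one would like to know when they
do not.

They are preserved for group codes and Sturmian sets~\cite{BDPRR}.
Kyriakoglou and Perrin~\cite{KP} related the question, for group codes
and uniformly recurrent sets, to a maximal subgroup $H$ of the free
profinite monoid attached to $F$. The general result is due to Almeida,
Costa, Kyriakoglou and Perrin~\cite[Theorem~4.8]{ACKP}.\footnote{Numbered
references to~\cite{ACKP}, and comparisons with its proofs, concern the
arXiv version of November 2018.} They call $Z$ \emph{$F$-charged} when
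$H$ maps onto $G(Z)$, and $X$ \emph{weakly $F$-charged} when $H$ maps
onto $G_F(X)$. For rational $X$, they show that $Z$ is $F$-charged
exactly when $X$ is weakly $F$-charged and both invariants are
preserved. See also the monograph~\cite[Chapter~8]{Book}, and~\cite{Costa}
for applications of charged codes to decoding.

We reprove this result under the same hypotheses
(Theorem~\ref{t:main}). Choose a word $w\in F$ that has as many parses
as possible and acts like the identity of $H$ in the minimal automata of
$X^*$ and $Z^*$. Reading the suffixes of $w$ in both automata gives an
injection from the image of $w$ in the first to its image in the second.
This injection respects the actions because $X^*\subseteq Z^*$. If $Z$
is $F$-charged, then $H$ is transitive on the second image, so the
injection is onto, and the degrees and groups agree. The converse is a
comparison of orders of finite groups.

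The ingredients have precedents. The description of the image of $w$ by
its suffixes comes from~\cite[Lemma~7.1.4]{BDPRR}, and the idea of
matching two images through these suffixes goes back to the treatment of
group codes and Sturmian sets in~\cite[Section~7]{BDPRR}. Minimal
automata are also used in~\cite{KP}. A version of the matching for
pseudowords appears in~\cite[Section~5]{ACKP}, where the main theorem is
used to show that it is an equivalence of permutation groups. Our
contribution is to observe that the matching is available at the outset,
for every $Z$ and $F$, and that it suffices to prove the whole theorem.
This removes the need for parses of pseudowords and their continuity,
for the openness of profinite multiplication, and for the arguments with
forbidden pseudowords and the syntactic order
in~\cite[Sections~3 and~4]{ACKP}. The structure theorems
of~\cite{BDPRR} on $F$-maximal codes are not needed either. We take for
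granted only textbook facts and the existence of the objects in the
statement.

Section~\ref{s:prelim} fixes the definitions, Section~\ref{s:parses}
relates parses to states, and Section~\ref{s:main} proves the theorem.
The same proof yields the variant for nil-simple semigroups
from~\cite{ACKP}, without the hypothesis of uniform recurrence, as well
as the equivalence of permutation groups recorded in
Section~\ref{s:perm}.

\section{Preliminaries}\label{s:prelim}

\subsection{Bifix codes and recurrent sets}

Let $A$ be a finite nonempty alphabet. A set $F\subseteq A^*$ is
\emph{recurrent} if it contains a nonempty word, is closed under taking
factors, and meets $uA^*v$ for all $u,v\in F$. For instance, $A^*$ is
recurrent.

A set $Y\subseteq A^+$ is a \emph{bifix code} if none of its words is a
proper prefix or a proper suffix of another. Cancelling codewords from
the left or from the right shows that
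\begin{equation}\label{e:unitary}
  \text{if two of the words $u$, $v$, $uv$ are in $Y^*$, then so is
  the third.}
\end{equation}
A \emph{parse} of a word $w$ is a factorization $w=vxu$ in which
$v\notin A^*Y$, $x\in Y^*$ and $u\notin YA^*$. We write $\delta_Y(w)$
for the number of parses of $w$, and put
\[
  d_F(Y)=\sup_{w\in F}\delta_Y(w),\qquad d(Y)=d_{A^*}(Y).
\]
These are the \emph{$F$-degree} and the \emph{degree} of $Y$. Among
rational bifix codes, the maximal ones are those of finite
degree~\cite{BPR}; we work only with the latter condition.

\subsection{The syntactic monoid}

For a bifix code $Y$, let $\mathcal M_{Y^*}$ be the trim minimal
deterministic automaton of $Y^*$, with state set $Q_Y$ and initial state
$i_Y$. Some transitions may be undefined. By~\eqref{e:unitary}, $i_Y$ is
the only final state. Hence the automaton is strongly connected, and $Y$
is the set of labels of the nonempty paths from $i_Y$ to $i_Y$ with no
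intermediate visit to $i_Y$. The monoid of partial transformations of
$Q_Y$ induced by words is the syntactic monoid $M(Y^*)$, and
$\eta_{Y^*}\colon A^*\to M(Y^*)$ denotes the syntactic homomorphism.

The \emph{rank} of a partial transformation, or of a word inducing it,
is the size of its image. We recall two standard facts.

\begin{Lemma}\label{l:monoid}
  Let $M$ be a monoid of partial transformations of a finite set $Q$,
  and let $G$ be the maximal subgroup of $M$ at an idempotent
  $\varepsilon$.
  \begin{enumerate}
  \item[(a)] The group $G$ acts faithfully by permutations on
    $Q\cdot\varepsilon$.
  \item[(b)] The idempotent $\varepsilon$ is in the minimum ideal if and
    only if it has the least rank in $M$. In that case
    $G=\varepsilon M\varepsilon$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Part (a) holds because $\varepsilon$ fixes $Q\cdot\varepsilon$
  pointwise and $g=\varepsilon g\varepsilon$ for $g\in G$. Elements of
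  the minimum ideal have least rank, since multiplication cannot
  increase rank. If $\varepsilon$ has least rank and $m\in M$, then
  $\varepsilon m\varepsilon$ permutes $Q\cdot\varepsilon$, so one of its
  positive powers is $\varepsilon$. Thus $\varepsilon m\varepsilon\in G$
  and $\varepsilon\in MmM$ for every $m$.
\end{proof}

\subsection{The free profinite monoid and charged codes}

The free profinite monoid $\FA$ contains $A^*$ as a dense submonoid, and
each homomorphism $\varphi$ from $A^*$ to a finite discrete monoid
extends to a continuous homomorphism $\hat\varphi$ on $\FA$. In
particular, when $Y$ is rational, $\FA$ acts on $Q_Y$ through
$\hat\eta_{Y^*}$. A recurrent set $F$ determines a regular
$\mathcal J$-class $J(F)$ of $\FA$, the one whose elements have as
factors precisely the elements of the closure $\overline F$
(see~\cite[Proposition~3.6]{CS}). So each element of $J(F)$ lies in
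$\overline F$ and has every word of $F$ as a factor.

\begin{Lemma}\label{l:approx}
  Let $e\in J(F)$ and $v\in F$, and let $\varphi$ be a homomorphism from
  $A^*$ to a finite monoid. Some word $w\in F\cap A^*vA^*$ satisfies
  $\varphi(w)=\hat\varphi(e)$.
\end{Lemma}

\begin{proof}
  The syntactic homomorphism $\psi$ of $A^*vA^*$ maps exactly the words
  of $A^*vA^*$ to zero. As $v$ is a factor of $e$, we have
  $\hat\psi(e)=0$. Take $w\in F$ close enough to $e$ to have the same
  images under $\hat\varphi$ and $\hat\psi$.
\end{proof}

Let $Z$ and $X$ be rational bifix codes, with $X\subseteq F$. Write
$J(Z)$ for the minimum ideal of $M(Z^*)$, and $J_F(X)$ for the
$\mathcal J$-class of $M(X^*)$ containing $\hat\eta_{X^*}(J(F))$. Up to
isomorphism, $G(Z)$ is any maximal subgroup of $J(Z)$, and $G_F(X)$ is
any maximal subgroup of $J_F(X)$.

Let $H$ be a maximal subgroup of $J(F)$. Following~\cite{ACKP}, we call
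$Z$ \emph{$F$-charged} if $\hat\eta_{Z^*}(H)$ is a maximal subgroup of
$J(Z)$, and $X$ \emph{weakly $F$-charged} if $\hat\eta_{X^*}(H)$ is a
maximal subgroup of $J_F(X)$. The choice of $H$ is immaterial by Green's
Lemma; in any case, our proof applies to each $H$ separately.

\section{Parses of a word}\label{s:parses}

\subsection{Parses as classes of positions}

Let $Y$ be a bifix code. The \emph{positions} of a word $w$ are the
integers $0,\dots,|w|$, position $k$ being the cut after the first $k$
letters. Call two positions equivalent if the factor between them is in
$Y^*$. By~\eqref{e:unitary} this is an equivalence relation, and we call
its classes the \emph{$Y$-classes} of $w$. A $Y$-class of $xwy$
\emph{meets} the displayed occurrence of $w$ if it contains a position
$k$ with $|x|\le k\le|xw|$.

\begin{Lemma}\label{l:classes}
  A word $w$ has exactly $\delta_Y(w)$ $Y$-classes. Moreover,
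  $\delta_Y(w)\le\delta_Y(xwy)$, with equality if and only if every
  $Y$-class of $xwy$ meets the displayed occurrence of $w$.
\end{Lemma}

\begin{proof}
  A position is the first of its class if and only if the prefix ending
  there is not in $A^*Y$. It is the last if and only if the suffix
  starting there is not in $YA^*$. So the parses are the factorizations
  that cut $w$ at the first and last positions of a class. The second
  assertion follows because the equivalence of $xwy$ restricts to that
  of $w$.
\end{proof}

\subsection{Parses as states}

The next lemma is essentially contained
in~\cite[Theorem~4.2.8 and Section~7.1]{BDPRR}. We prove it directly.

\begin{Lemma}\label{l:states}
  Let $E$ be a recurrent set, let $Y\subseteq E$ be a bifix code of
  finite $E$-degree, and let $w\in E$.
  \begin{enumerate}
  \item[(a)] For each suffix $s$ of $w$, the state $i_Y\cdot s$ is
    defined and lies in $Q_Y\cdot w$. Two suffixes give the same state
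    if and only if they start in the same $Y$-class of $w$.
  \item[(b)] If $\delta_Y(w)=d_E(Y)$, then every path labeled $w$ visits
    $i_Y$, possibly at an endpoint. Consequently, $Q_Y\cdot w$ consists
    of the states in \textup{(a)} and has $d_E(Y)$ elements.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (a) Choose $v\in E$ with $\delta_Y(v)=d_E(Y)$. By recurrence, $E$
  contains a word $vxwyv$. By Lemma~\ref{l:classes}, each class of this
  word meets both displayed occurrences of $v$. Write $w=ts$. The class
  of the cut between $t$ and $s$ provides words $x',y'$ with
  $x't\in Y^*$ and $sy'\in Y^*$. Hence $i_Y\cdot s$ is defined and
  equals $(i_Y\cdot x')\cdot w$. If $rs$ is also a suffix of $w$, then
  \[
    r\in Y^*\ \Longrightarrow\ i_Y\cdot rs=i_Y\cdot s
    \ \Longrightarrow\ rsy'\in Y^*\ \Longrightarrow\ r\in Y^*,
  \]
  the last step by~\eqref{e:unitary}.

  (b) Suppose that a path labeled $w$ avoids $i_Y$. Precede it by a
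  shortest path from $i_Y$ and follow it by a shortest path to $i_Y$.
  The resulting label is a word $xwy\in Y\subseteq E$ with $x$ and $y$
  nonempty. Its first and last positions form a class that does not
  meet the displayed $w$. Lemma~\ref{l:classes} gives
  $\delta_Y(xwy)>\delta_Y(w)=d_E(Y)$, a contradiction. Thus every path
  labeled $w$ ends at one of the states in (a), and there are
  $\delta_Y(w)$ of these.
\end{proof}

\begin{Cor}\label{c:rank}
  If $Z$ is a bifix code of finite degree $d$, then the least rank in
  $M(Z^*)$ is $d$, and every word with $d$ parses has this rank.
\end{Cor}

\begin{proof}
  By Lemma~\ref{l:states}(b) with $E=A^*$, a word $v$ with $d$ parses
  has rank $d$. For any word $u$, the word $uv$ also has $d$ parses, and
  the rank of $u$ is at least that of $uv$.
\end{proof}

\section{Main results}\label{s:main}

Let $F$ be a recurrent set, let $Z$ be a bifix code of finite degree,
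and put $X=Z\cap F$. Since $F$ is closed under taking factors,
$X^*\cap F=Z^*\cap F$, and the $X$-classes and $Z$-classes of each word
of $F$ coincide. In particular,
\begin{equation}\label{e:degrees}
  \delta_X(w)=\delta_Z(w)\quad\text{for $w\in F$},
  \qquad\text{and}\qquad 1\le d_F(X)\le d(Z).
\end{equation}
So Lemma~\ref{l:states} applies both to $X\subseteq F$ and to
$Z\subseteq A^*$.

\begin{Prop}\label{p:injection}
  Let $w\in F$ satisfy $\delta_X(w)=d_F(X)$. There is an injective map
  $f\colon Q_X\cdot w\to Q_Z\cdot w$ such that
  \[
    f(p\cdot uw)=f(p)\cdot uw
  \]
  for all $p\in Q_X\cdot w$ and $u\in A^*$ for which $p\cdot uw$ is
  defined.
\end{Prop}

\begin{proof}
  Put $f(i_X\cdot s)=i_Z\cdot s$ for each suffix $s$ of $w$. As the
  $X$-classes and $Z$-classes of $w$ coincide, Lemma~\ref{l:states}
  shows that this is a well-defined injection of $Q_X\cdot w$ into
  $Q_Z\cdot w$.

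  Let $x$ be any word for which $i_X\cdot xw$ is defined. By
  Lemma~\ref{l:states}(b), we can write $w=ts$ with
  $xt\in X^*\subseteq Z^*$. Therefore
  \begin{equation}\label{e:f}
    f(i_X\cdot xw)=f(i_X\cdot s)=i_Z\cdot s=i_Z\cdot xw.
  \end{equation}
  Now write $p=i_X\cdot xw$ and apply~\eqref{e:f} to $x$ and to $xwu$.
\end{proof}

Note that $u$ is not required to belong to $F$. This is what gives
control of the whole group $G_F(X)$ in the next proof.

The equivalence of conditions (1)--(3) below is
\cite[Theorem~4.8]{ACKP}. Condition (4) is an intermediate step, which
we state for use in Corollary~\ref{c:nil}.

\begin{Thm}\label{t:main}
  Let $F\subseteq A^*$ be recurrent, and let $Z$ be a rational bifix
  code of finite degree such that $X=Z\cap F$ is rational. These
  conditions are equivalent:
  \begin{enumerate}
  \item $Z$ is $F$-charged;
  \item $X$ is weakly $F$-charged, $d_F(X)=d(Z)$ and
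    $G_F(X)\simeq G(Z)$;
  \item $X$ is weakly $F$-charged, $d_F(X)=d(Z)$ and
    $|G_F(X)|=|G(Z)|$;
  \item $X$ is weakly $F$-charged, $\eta_{Z^*}(F)$ meets $J(Z)$ and
    $|G_F(X)|=|G(Z)|$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Fix a maximal subgroup $H$ of $J(F)$, with identity $e$. For
  $Y\in\{X,Z\}$, put $K_Y=\hat\eta_{Y^*}(H)$ and let $H_Y$ be the
  maximal subgroup of $M(Y^*)$ containing $K_Y$. Thus
  $H_X\simeq G_F(X)$, the code $X$ is weakly $F$-charged if and only if
  $K_X=H_X$, and $Z$ is $F$-charged if and only if
  $K_Z=H_Z\subseteq J(Z)$.

  Apply Lemma~\ref{l:approx} to $\varphi=(\eta_{X^*},\eta_{Z^*})$ and a
  word $v\in F$ with $d_F(X)$ parses. We obtain a word $w\in F$ that
  acts as $e$ in both automata and, by Lemma~\ref{l:classes}, satisfies
  $\delta_X(w)=d_F(X)$. Put $P=Q_X\cdot w$ and $R=Q_Z\cdot w$. By
  Lemma~\ref{l:monoid}(a), the groups $H_X$ and $H_Z$ act faithfully by
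  permutations on $P$ and $R$, respectively. Lemma~\ref{l:states}(b),
  \eqref{e:degrees} and Corollary~\ref{c:rank} give
  \begin{equation}\label{e:sizes}
    1\le|P|=d_F(X)\le d(Z)\le|R|.
  \end{equation}
  Let $f\colon P\to R$ be the injection of
  Proposition~\ref{p:injection}. By density, each $h\in e\FA e$ acts in
  both automata as one word $u$, and hence also as $uw$. Therefore
  \begin{equation}\label{e:equiv}
    f(p\cdot h)=f(p)\cdot h\qquad
    \text{if $p\in P$, $h\in e\FA e$ and $\hat\eta_{X^*}(h)\in H_X$.}
  \end{equation}
  In particular, $f$ commutes with the actions of $H$.

  \smallskip
  (1)$\Rightarrow$(2). By Lemma~\ref{l:monoid}(b), we have
  $K_Z=H_Z=\hat\eta_{Z^*}(e\FA e)$. So for every word $u$ there is
  $h_u\in H$ acting on $Q_Z$ as $eue$. Given $q,q'\in R$, strong
  connectivity provides $u$ with $q\cdot u=q'$, and then
  $q\cdot h_u=q\cdot eue=q'$. Thus $H$ is transitive on $R$, and the
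  nonempty $H$-invariant set $f(P)$ is all of $R$.
  By~\eqref{e:sizes}, $d_F(X)=d(Z)$. Also, the actions of $H$ on $P$ and
  $R$ now have the same kernel, so $K_X\simeq K_Z$.

  Let $g\in H_X$, and choose a word $u$ with $g=\eta_{X^*}(u)$. Then
  $g=\hat\eta_{X^*}(eue)$, and two applications of~\eqref{e:equiv} give
  \[
    f(p\cdot g)=f(p)\cdot eue=f(p)\cdot h_u=f(p\cdot h_u)
    \qquad(p\in P).
  \]
  As $f$ is injective and $H_X$ acts faithfully,
  $g=\hat\eta_{X^*}(h_u)\in K_X$. Hence $H_X=K_X\simeq K_Z=H_Z$, which
  completes the proof of (2).

  \smallskip
  (2)$\Rightarrow$(3) is clear.

  \smallskip
  (3)$\Rightarrow$(4). By~\eqref{e:degrees},
  $\delta_Z(w)=d_F(X)=d(Z)$. The idempotent $\eta_{Z^*}(w)$ thus has
  least rank by Corollary~\ref{c:rank}, and it lies in $J(Z)$ by
  Lemma~\ref{l:monoid}(b).

  \smallskip
  (4)$\Rightarrow$(1). Every word of $F$ is a factor of $e$, so
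  $\hat\eta_{Z^*}(e)\in J(Z)$ and $H_Z\subseteq J(Z)$. Since $f$ is
  injective, an element of $H$ acting trivially on $R$ acts trivially on
  $P$. Hence $K_X$ is a quotient of $K_Z$, and
  \[
    |G(Z)|=|G_F(X)|=|K_X|\le|K_Z|\le|H_Z|=|G(Z)|.
  \]
  It follows that $K_Z=H_Z$.
\end{proof}

A finite semigroup is \emph{nil-simple} if it has no idempotent outside
its minimum ideal. For uniformly recurrent $F$, the next statement
is~\cite[Theorem~4.13]{ACKP}.

\begin{Cor}\label{c:nil}
  If $\eta_{Z^*}(A^+)$ is nil-simple, then the equality $d_F(X)=d(Z)$
  may be omitted from conditions \textup{(2)} and \textup{(3)} of
  Theorem~\ref{t:main}.
\end{Cor}

\begin{proof}
  Lemma~\ref{l:approx}, with $e$ idempotent and $v$ nonempty, gives a
  nonempty word of $F$ with idempotent image in $M(Z^*)$. This image
  lies in the minimum ideal of $\eta_{Z^*}(A^+)$, which is $J(Z)$. So
  each of the weakened conditions implies (4).
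\end{proof}

\section{$F$-groups as permutation groups}\label{s:perm}

The proof of Theorem~\ref{t:main} identifies the actions of the two
groups as well. Keeping its notation, we
recover~\cite[Theorem~5.4]{ACKP}.

\begin{Cor}
  Suppose that $Z$ is $F$-charged. Then the formulas
  \[
    f(i_X\cdot u)=i_Z\cdot u,\qquad
    \alpha(\hat\eta_{X^*}(h))=\hat\eta_{Z^*}(h),
  \]
  where $u$ ranges over the $\mathcal L$-class of $e$ and $h$ over $H$,
  describe a bijection $f\colon P\to R$ and an isomorphism
  $\alpha\colon H_X\to H_Z$ such that
  $f(p\cdot g)=f(p)\cdot\alpha(g)$ for all $p\in P$ and $g\in H_X$.
  Thus $G_F(X)$ and $G(Z)$ are equivalent transitive permutation groups
  of degree $d(Z)$.
\end{Cor}

\begin{proof}
  Everything but the formula for $f$ was shown in the proof of
  (1)$\Rightarrow$(2). Let $u\mathrel{\mathcal L}e$. Since
  $u\in\overline F$, it acts in both automata as some $x\in F$, and
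  $i_X\cdot x$ is defined by Lemma~\ref{l:states}(a). Since $u=ue$, it
  also acts as $xw$, so~\eqref{e:f} gives $f(i_X\cdot u)=i_Z\cdot u$.
  The states $i_X\cdot u$ exhaust $P$, because $i_X\cdot e\in P$ and $H$
  is transitive on $P$.
\end{proof}

\end{document}
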